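\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Inference with estimated weights: Exactly when residualization produces valid intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust standard errors from a weighted, fully interacted regression have been recommended for inference after weighting, whatever the estimand, the resampling framework, or the origin of the weights. For which estimated weights is this advice correct? We find the exact worst-case asymptotic coverage of these ``residualized'' intervals for M-estimated weights, for the ATE and ATT, under design-based, model-based, and superpopulation resampling. It is governed by an inflation factor that does not involve the outcomes, and multiplying the variance by this factor restores validity. For the ATE with a correct weighting model, exact balancing with dispersion penalty $f$ gives valid intervals in every population if and only if $1/\{wf''(w)\}$ is affine. Entropy balancing and empirical likelihood qualify, while coverage after minimum-variance or inverse logistic balancing can be arbitrarily low. For the population ATT we prove a result for arbitrary balancing algorithms with effective sample size of order $n$: uniform validity forces the weights to be, in the limit, entropy balancing weights. In particular, no such algorithm makes the intervals uniformly valid for the ATT under a probit or an unrestricted propensity score.
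\end{abstract}

\section{Introduction}

The weights in an observational study are nearly always estimated, yet the standard errors reported after weighting often treat them as known. Hartman, Hazlett, and Sadeghpour (2025; hereafter HHS) make a case for one version of this shortcut. They fit the interacted regression of Lin (2013) with the weights, take its robust standard error, and add a simple correction when the target is a superpopulation effect. They recommend this \emph{residualized} standard error for the average treatment effect (ATE) and the average effect on the treated (ATT), under three resampling frameworks, and for inverse propensity, matching, and balancing weights alike.

Their design-based and superpopulation derivations are carried out at the true propensity score. The error in estimated weights, however, is at least of the same order as the standard error. When can it be ignored? How far can coverage fall when it cannot? Could a better weighting algorithm avoid the problem? We answer these questions with necessary and sufficient conditions. Theorem~\ref{thm:K} gives the exact worst-case coverage in each framework, and the smallest multiplier that repairs the variance for all outcomes at once. Theorem~\ref{thm:rigid} shows what validity demands of an arbitrary algorithm. Theorems~\ref{thm:bal} and~\ref{thm:ipw} classify the usual methods for the ATE. Table~\ref{tab:summary} summarizes the conclusions.

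\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Weights & ATE & ATT\\
\midrule
Exact balancing, penalty $f$ & iff $1/\{wf''(w)\}$ is affine & iff $f$ is the entropy\\
Inverse propensity & iff the model is fitted efficiently & logit: yes; probit: no\\
Matching, nonparametric & yes, if the bias is negligible & no\\
\bottomrule
\end{tabular}
\caption{Is the superpopulation residualized interval valid for every outcome, when the weights are consistent? Section~\ref{sec:main} gives the precise conditions. The logit is linear in the regression's features.}\label{tab:summary}
\end{table}

Several ingredients are well known. Fitting a correct propensity model by maximum likelihood cannot increase the asymptotic variance of a weighted ATE estimate (Robins et al., 1994; Lunceford \& Davidian, 2004). For the ATT, ignoring the first step can err in either direction, as shown for the weighted bivariate regression by Reifeis and Hudgens (2022) and for matching by Abadie and Imbens (2016) and Abadie and Spiess (2022). The linearization of balancing estimators comes from the survey literature (Deville \& S\"arndal, 1992; D'Arrigo \& Skinner, 2010). Zhao and Percival (2017) and K\"allberg and Waernbaum (2023) give the large-sample theory of entropy balancing. Vermeulen and Vansteelandt (2015) and Tan (2020) pair weights with regressions so that first-step error cancels. Most recently, Gao and Ding (2026) justify the full sandwich variance under random, fixed, and mixed designs. These works supply correct variances for given procedures. Our contribution is to determine which procedures need no such adjustment, and the sharp loss for those that do.

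\section{Background}

\subsection{Notation and assumptions}

The units $(X_i,Z_i,Y_i(0),Y_i(1))$, $i\le n$, are independent and identically distributed. Treatment $Z$ is binary and ignorable given $X$, and $Y=Y(Z)$. We call the law $P$ of $(X,Z)$ the \emph{design}, and the conditional law of the potential outcomes given $X$ the \emph{outcome law}. Throughout, $e=e(X)=\Pr(Z=1\mid X)$ is bounded away from zero and one, and outcomes are bounded. The features $\phi=\phi(X)$ are bounded, of fixed dimension at least one, and have nonsingular covariance.

Let $\A$ be the space of affine functions of $\phi$. Write $\rho=\Pr(Z=1)$, $n_t=\sum_iZ_i$, $\one_z=\one\{Z=z\}$, $\Pn$ for a sample average, and $\|\cdot\|$ for the $L^2$ norm. The target profile $\phi^\star$ is $\E[\phi]$ for the ATE and $\E[\phi\mid Z=1]$ for the ATT, with sample analog $\hat\phi^\star$. We fix $\alpha\in(0,1/2)$ and let $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

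\subsection{Weighting methods}

A \emph{rule} is any algorithm that maps $(X_i,Z_i)_{i\le n}$ to weights $\hat w_i$ summing to one in each arm. For the ATT the treated weights are uniform. A rule has \emph{limit} $w(x,z)$, a function bounded away from zero and infinity, if
\[
\sum_i\hat w_ih(X_i,Z_i)\overset{p}{\to}\E[wh]\qquad\text{for every bounded }h.
\]
This allows individual weights to remain noisy, as matching weights do. The limit is \emph{mean-square} if $\Pn(n\hat w-w)^2\to0$ in probability. It is \emph{balanced} if $\E[\one_zw\phi]=\phi^\star$ in both arms. It is \emph{correct} if it equals $Z/e+(1-Z)/(1-e)$ for the ATE, or $\{Z+(1-Z)e/(1-e)\}/\rho$ for the ATT. Correct limits are balanced.

\paragraph{Smooth rules.} A rule is \emph{smooth} if, with probability tending to one, $n\hat w_i=w_{\hat\beta}(X_i,Z_i)$, where $\hat\beta$ solves $\Pn\chi_{\hat\beta}=0$ and converges in probability to a root $\beta$ of $\E\chi_\beta=0$. Here $\beta$ is finite-dimensional and includes any normalizing constants. The functions $w_\beta$ and $\chi_\beta$ of $(X,Z)$ are bounded and continuously differentiable in $\beta$ in supremum norm, and $\E[\partial_\beta\chi_\beta]$ is nonsingular. Put
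\[
\iota=-\E[\partial_\beta\chi_\beta]^{-1}\chi_\beta,\qquad \ell=\partial_\beta\log w_\beta ,
\]
so that $\hat\beta-\beta=\Pn\iota+o_p(n^{-1/2})$. Inverse propensity weights from a parametric model are the first example.

\paragraph{Balancing weights.} The second example minimizes $\sum_if(n\hat w_i)$ subject to exact balance on $\phi$ in each reweighted arm. The penalty $f$ is twice continuously differentiable, with $f''>0$, on an open interval of positive numbers containing $(1,\infty)$. We consider designs at which the population problem has a solution taking values in a compact subset of that interval. Then $f'(w)\in\A$ in each reweighted arm, and the rule is smooth. The penalty enters our results through
\[
U(w)=\frac{1}{wf''(w)}.
\]
Up to a constant factor, $U=1$ for entropy balancing (Hainmueller, 2012), $U=w$ for empirical likelihood, $U=1/w$ for minimum-variance weights (Zubizarreta, 2015), and $U=1-1/w$ for inverse logistic weights. These are the four penalties compared by Chan et al.\ (2016).

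\paragraph{Effect and variance estimators.} Let $\hat m_z\in\A$ be the weighted least squares fit in arm $z$, with residuals $\hat\epsilon_i$, and let $\hat\gamma$ be the slope of $\hat m_1-\hat m_0$. The estimators of HHS are
\[
\hat\tau=(\hat m_1-\hat m_0)(\hat\phi^\star),\qquad
\hat V_{res}=\sum_i\hat w_i^2\hat\epsilon_i^2,\qquad
\hat V_{cor}=\hat V_{res}+\hat\gamma^\top\hat S\hat\gamma/n^\star .
\]
Here $\hat S$ is the sample covariance of $\phi$ over the $n^\star$ target units: all units for the ATE, and the treated for the ATT. With a balanced limit, the regression's HC0 variance is $\hat V_{res}$ with each weight multiplied by $1+o_p(1)$, uniformly in $i$, so the two are interchangeable. We write $\tau(P)$ for the population version of $\hat\tau$, computed with the limit $w$. It is the causal effect when $w$ is correct.

\section{Resampling frameworks: What should the interval cover?}\label{sec:frameworks}

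All intervals have the form $\hat\tau\pm z_\alpha\hat V^{1/2}$. For smooth rules with a balanced limit, Appendix~\ref{app:K} gives an expansion $\hat\tau=\tau(P)+\Pn\psi+o_p(n^{-1/2})$. A framework holds some variables fixed, and its target is the center of the resulting sampling distribution, $\tau(P)+\Pn\E[\psi\mid\text{fixed variables}]$. Asymptotic coverage means the limit in probability of the conditional coverage. When speaking of this limit we exclude outcome laws with $n\hat V\to0$, except in the example below.

\paragraph{Design-based.} Covariates and potential outcomes are fixed. If the weighting model is correctly specified, the target agrees up to $o_p(n^{-1/2})$ with the sample ATE, or with the sample ATT of HHS, which averages over assignments (Appendix~\ref{app:K}). We use $\hat V_{res}$ for the ATE but $\hat V_{cor}$ for the ATT.

This last choice departs from HHS, who use $\hat V_{res}$ for both. To see why, let $Y(0)=0$ and let $Y(1)$ be one of the features. All residuals vanish, so $\hat V_{res}=0$. Yet $\hat\tau$ is the treated mean of that feature, which has a nondegenerate normal limit across assignments. The uncorrected interval therefore has coverage tending to zero, whatever the rule.

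\paragraph{Model-based.} Covariates and treatments are fixed, and we use $\hat V_{res}$. The target is $\E[\hat\tau\mid X,Z]$ up to $o_p(n^{-1/2})$. It is causal when the regression is correctly specified.

\paragraph{Superpopulation.} Nothing is fixed, the target is $\tau(P)$, and we use $\hat V_{cor}$.

To treat arbitrary rules we also perturb the design. A \emph{path} is a family $P^\theta$, with $\theta$ in a compact interval around zero and $P^0=P$. We require $\log(dP^\theta/dP)$ to be continuously differentiable in $\theta$ in supremum norm, with nonzero derivative (the \emph{score}). A dot denotes a derivative in $\theta$. The superpopulation interval is \emph{honest} along the path if, for each fixed outcome law,
\[
\liminf_n\,\inf_\theta\,\Pr\nolimits^\theta\{|\hat\tau-\tau(P^\theta)|\le z_\alpha\hat V_{cor}^{1/2}\}\ge1-\alpha .
\]

\section{Quantifying uncertainty in the weights}\label{sec:main}

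\subsection{A sharp inflation factor}

Let $H$ be the orthogonal projection in $L^2(P)$ onto $\{Zb_1+(1-Z)b_0:b_0,b_1\in\A\}$. This is the \emph{unweighted} interacted regression. Let $T$ be the projection onto the subspace spanned by the coordinates of $\pi(\phi-\phi^\star)$, where $\pi=1$ for the ATE and $\pi=Z/\rho$ for the ATT. For a path with score $s$ at zero, along which the limiting weights move at rate $\dot w$, define
\begin{equation}\label{eq:K}
K(s)=\frac{\|(I-H)(s+\dot w/w)\|^2+\|Ts\|^2}{\|s\|^2}.
\end{equation}
The numerator measures how far the weighted distribution moves, net of what the regression absorbs, plus how far the target profile moves. The denominator measures how far the data distribution moves. For a smooth rule the implicit function theorem gives $\dot w/w=\ell^\top\E[\iota s]$. Taking suprema over nonzero bounded $s$, put
\[
K_{MB}=1,\qquad K_{DB}=\max\Big\{1,\sup_{\E[s\mid X]=0}K(s)\Big\},\qquad K_{SP}=\sup_{\E[s]=0}K(s).
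\]
Finally, let $C_\alpha(K)=2\Phi(z_\alpha/\sqrt K)-1$, the coverage obtained when the true variance is $K$ times the reported one.

\begin{theorem}\label{thm:K}
Consider either estimand, and a rule with a balanced limit at $P$, which need not be correct.
\begin{enumerate}
\item[(a)] If the rule is smooth, then $1\le K_{DB}\le K_{SP}$. The infimum of the asymptotic coverage over outcome laws is $C_\alpha(K_{MB})$, $C_\alpha(K_{DB})$, and $C_\alpha(K_{SP})$ in the three frameworks.
\item[(b)] For a smooth rule, let $G$ be the second-moment matrix of the vector that stacks $(I-H+T)\iota$ above $(I-H)\ell$. Then
\begin{equation}\label{eq:eig}
K_{SP}=1+\max\left\{0,\ \lambda_{\max}\left[G^{1/2}\begin{pmatrix}0&I\\ I&\Var[\iota]\end{pmatrix}G^{1/2}\right]\right\}.
\end{equation}
Its sample analog $\hat K$ is consistent and uses no outcomes. Replacing $\hat V$ by $\hat K\hat V$ gives asymptotic coverage at least $1-\alpha$ in all three frameworks. No outcome-free multiplier with a smaller limit does so.
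\item[(c)] Let the rule be arbitrary, with a mean-square limit at $P$ and limits along a path that are differentiable at zero in supremum norm. If $K(s)>1$, then for some outcome law the smallest superpopulation coverage along the path has limit superior at most $C_\alpha(K(s))$.
\end{enumerate}
\end{theorem}

Thus a smooth rule gives valid residualized intervals in all frameworks exactly when $K_{SP}=1$. By (c), a failure cannot be removed by estimating the same limiting weights more cleverly; the idea that the limit determines the variance is due to Newey (1994). An analyst who has both the estimating equations and the outcome can instead compute the full sandwich variance. The use of $\hat K$ is that it can be released with the weights, and then protects every later analysis that uses the same features.

One case with $K_{SP}=1$ is immediate: $(I-H)\ell=0$, meaning that the weights are log-linear in $\phi$. Here the first step need not even be smooth. The argument is the orthogonality used by Vermeulen and Vansteelandt (2015) and Tan (2020), and we record it for completeness.

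\begin{proposition}\label{prop:log}
Suppose $\hat w_i\propto w(X_i,Z_i)\exp(\hat\lambda_{Z_i}^\top\phi_i)$ within arms, where $w$ is balanced and $\hat\lambda_z=o_p(n^{-1/4})$. Then asymptotic coverage is $1-\alpha$ in the superpopulation framework and at least $1-\alpha$ in the other two.
\end{proposition}

This covers entropy balancing, exact or with tolerances $o(n^{-1/4})$, even when no model is correct. For the ATT it also covers a correct logit in $\phi$, fitted by any method converging faster than $n^{-1/4}$.

\subsection{Weights from any source, and the ATT}

Proposition~\ref{prop:log} has a converse that assumes no smoothness, of either the algorithm or its limit. For the ATT, a \emph{target path} is a path that changes only the covariate law of the treated, leaving $\rho$ and the covariate law of the controls fixed. For the ATE, it is a path with $\log(dP^\theta/dP)\in\A$. When the limiting weights are differentiable along a target path, \eqref{eq:K} becomes
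\begin{equation}\label{eq:target}
K(s)=1+\|(I-H)(\dot w/w)\|^2/\|s\|^2 .
\end{equation}
Indeed $Hs=Ts$, and $(I-H)s$ vanishes on every reweighted arm. This suggests that only log-linear movements of the weights are permitted.

\begin{theorem}\label{thm:rigid}
Let $w^\theta$ be balanced weight functions along a target path, bounded away from zero and infinity uniformly in $\theta$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some rule with limits $w^\theta$ and with effective sample size of order $n$ gives an honest interval. Here convergence is uniform in $\theta$, and for some constant $C$ we require $\inf_\theta\Pr^\theta(n\sum_i\hat w_i^2\le C)\to1$.
\item[(ii)] For every $\theta$, $\log(w^\theta/w^0)\in\A$ in each arm. That is, $w^\theta$ is the entropy balancing solution with base weights $w^0$.
\end{enumerate}
\end{theorem}

For the ATT, any two treated covariate laws with bounded log density ratio are joined by a target path. So a rule that is honest along all such paths can use the treated covariates, in the limit, only through their feature means, and only by exponential tilting. This is often incompatible with consistency.

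\begin{corollary}\label{cor:att}
Consider the population ATT.
\begin{enumerate}
\item[(a)] If a rule as in Theorem~\ref{thm:rigid}(i) has correct limits, then the log odds of treatment change along the path only by elements of $\A$. Hence no such rule is honest throughout a probit model in a scalar $\phi=X$ whose support is an interval, or throughout any larger model.
\item[(b)] For exact balancing with any penalty for which $U$ is not constant, there is a design at which the limit is correct and $K_{SP}>1$.
\item[(c)] Let $r(X)\in\{-1,1\}$ be orthogonal to $\A$ among the treated, and take the path that multiplies their covariate law by $1+\theta r$. Suppose a rule has correct limits along it and $n_t\sum_{Z_i=0}\hat w_i^2\le k+o_p(1)$ under $P$. For $Y(0)=r$ and $Y(1)=-kr$, the smallest coverage along the path has limit superior at most $C_\alpha(1+1/k)$.
\item[(d)] Maximum likelihood weights from any correct smooth propensity model satisfy $K_{SP}\le1/\inf e$. If $X$ has finite support, $e$ is constant, and an $r$ as in (c) exists, then poststratification has $k=e/(1-e)$ and $K_{SP}=1+1/k=1/e$. Both constants are therefore attained.
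\end{enumerate}
\end{corollary}

In (c), $1/k$ is the effective number of controls per treated unit. The bound for a 95\% interval is 83\% with one effective control per treated unit, and 62\% with four. The reason is that the reported variance falls below the information bound, which no estimator can beat. The failure involves heterogeneous effects, and reflects the observation of Hahn (1998) that not knowing the propensity score raises the bound for the ATT.

\subsection{Balancing weights for the ATE}

For the ATE, estimating the weights can also reduce the variance, and more methods survive. The limit of a balancing rule is correct when $f'(1/e)$ and $f'(1/(1-e))$ belong to $\A$.

\begin{theorem}\label{thm:bal}
Consider exact balancing weights for the ATE.
\begin{enumerate}
\item[(a)] The following are equivalent: (i) $K_{SP}=1$ for all designs and features with a correct limit; (ii) $K_{DB}=1$ for all of them; (iii) $U$ is affine on $(1,\infty)$. Up to positive multiples and affine terms, the penalties satisfying (iii) are, on that interval,
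\[
w\log w,\qquad -\log w,\qquad \frac{w\log w-(w+c)\log(w+c)}{c}\quad(c\ge-1,\ c\ne0).
\]
\item[(b)] Suppose $U$ is not constant on $(1,\infty)$ and $U(w)=o(w)$ as $w\to\infty$. Then the infimum of the asymptotic coverage over outcome laws and designs with a correct limit is zero, in both the design-based and superpopulation frameworks.
\item[(c)] If $U$ is not constant on $(1,\infty)$, then $K_{SP}>1$ at some design where the limit is not correct.
\end{enumerate}
\end{theorem}

Among the power divergences, only entropy and empirical likelihood satisfy (a). Even the Hellinger penalty, which lies between them with $U=\sqrt w$, falls under (b), as do minimum-variance and inverse logistic weights. HHS also suggest that residualized standard errors remain appropriate when the estimate is biased. Proposition~\ref{prop:log} and (c) show that, among these balancing methods, this property singles out entropy balancing.

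\subsection{Inverse propensity and matching weights for the ATE}

Let a smooth rule fit a correct model $e_\beta$ by solving equations of the form $\Pn[(Z-e_\beta)h_\beta(X)]=0$. Let $\mathcal I$ be the Fisher information, and let $\Lambda\ge1$ be the largest eigenvalue of $\mathcal I$ times the asymptotic covariance of $\sqrt n(\hat\beta-\beta)$. The fit is efficient exactly when $\Lambda=1$.

\begin{theorem}\label{thm:ipw}
Consider the ATE.
\begin{enumerate}
\item[(a)] These inverse propensity weights satisfy $K_{SP}\le\Lambda$. If $e\A\cap(1-e)\A=\{0\}$, then $K_{SP}=1$ if and only if $\Lambda=1$. If in addition the model is a logit containing an intercept and $\phi$, then $K_{DB}=1$ if and only if $\Lambda=1$.
\item[(b)] Let an arbitrary rule have a correct limit. Suppose $\sqrt n\max_i|\hat w_i|=o_p(1)$, and that $n\sum_i\hat w_i^2$ and $n\sum_i\hat w_i^2\Var[Y_i\mid X_i,Z_i]$ converge in probability to constants. Suppose also that in each arm $z$ the weighted means of $\phi$ and of $\E[Y(z)\mid X]$ are within $o_p(n^{-1/2})$ of their full-sample means. Then the superpopulation coverage has limit inferior at least $1-\alpha$.
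\end{enumerate}
\end{theorem}

The intersection condition in (a) holds, for example, for a logit with nonzero slope in a scalar continuous $\phi$. In that model the just-identified covariate balancing propensity score (Imai \& Ratkovic, 2014) is inefficient, so its residualized intervals undercover for some outcomes. Part (b) is intended for matching and kernel balancing. Its last condition says that the bias due to inexact matches is negligible, which is a real restriction with several continuous covariates (Abadie \& Imbens, 2006).

\section{Numerical evidence}

Our example has three equally likely strata $J$, with propensity scores $(e_1,0.5,0.9)$, and an independent random sign $S$. The features are the stratum indicators and $S$, so every penalty gives exact balance and a correct limit. Let $Y(0)=0$ and $Y(1)=Sa_J$ with $a=(0,-1,1)$. By \eqref{eq:strata}, the true superpopulation variance for the ATE divided by the reported one tends to
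\[
\frac{\E[a_J^2]+\E[(1/e-1)(a_J-d)^2]}{\E[a_J^2/e]},\qquad d=\frac{\E[U(1/e)a_J]}{\E[U(1/e)]}.
\]
Table~\ref{tab:ex} evaluates this limit. All four methods report asymptotically the same standard error, and their weights have the same limit, so neither quantity reveals the difference in coverage.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{$e_1=0.1$}&\multicolumn{2}{c}{$e_1=0.01$}\\
Penalty&Ratio&Coverage (\%)&Ratio&Coverage (\%)\\
\midrule
Entropy&1.00&95.0&1.00&95.0\\
Empirical likelihood&0.98&95.3&1.00&95.0\\
Inverse logistic&1.08&94.1&2.89&75.1\\
Minimum variance&1.38&90.4&3.75&68.8\\
\bottomrule
\end{tabular}
\caption{Limiting variance ratio and coverage of nominal 95\% residualized intervals, computed analytically.}\label{tab:ex}
\end{table}

\section{Discussion}

Whether uncertainty in the weights can be ignored depends on how they were made, and the answer differs by estimand. For the ATT, the functional form matters: the weights should be log-linear in the regression's features. For the ATE with a correct propensity model, the fitting method matters: it should be efficient. Entropy balancing works for both estimands, provided the correction is also used for the design-based ATT. For other smooth rules, $\hat K$ measures the largest possible loss and repairs it.

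These results are asymptotic, with a fixed number of bounded features and strict overlap. Those for arbitrary algorithms concern the superpopulation framework. Finally, the losses are worst cases over outcomes. With a smooth rule they vanish when the outcome regressions are linear in $\phi$, so they are compatible with the good coverage HHS find in their simulations.

\section*{References}
{\small
Abadie, A., \& Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica}, 74, 235--267.

Abadie, A., \& Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica}, 84, 781--807.

Abadie, A., \& Spiess, J. (2022). Robust post-matching inference. \emph{JASA}, 117, 983--995.

Chan, K. C. G., Yam, S. C. P., \& Zhang, Z. (2016). Globally efficient non-parametric inference of average treatment effects by empirical balancing calibration weighting. \emph{JRSS B}, 78, 673--700.

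D'Arrigo, J., \& Skinner, C. J. (2010). Linearization variance estimation for generalized raking estimators in the presence of nonresponse. \emph{Survey Methodology}, 36, 181--192.

Deville, J.-C., \& S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \emph{JASA}, 87, 376--382.

Gao, M., \& Ding, P. (2026). Misspecified regressions with mixed regressors: Robust inference and causal interpretation. arXiv:2607.09536.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica}, 66, 315--331.

Hainmueller, J. (2012). Entropy balancing for causal effects. \emph{Political Analysis}, 20, 25--46.

Hartman, E., Hazlett, C., \& Sadeghpour, A. (2025). Inference with weights: Residualization produces short, valid intervals for varying estimands and varying resampling processes. arXiv:2507.19607.

Imai, K., \& Ratkovic, M. (2014). Covariate balancing propensity score. \emph{JRSS B}, 76, 243--263.

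K\"allberg, D., \& Waernbaum, I. (2023). Large sample properties of entropy balancing estimators of average causal effects. \emph{Econometrics and Statistics}.

Lin, W. (2013). Agnostic notes on regression adjustments to experimental data. \emph{Annals of Applied Statistics}, 7, 295--318.

Lunceford, J. K., \& Davidian, M. (2004). Stratification and weighting via the propensity score in estimation of causal treatment effects. \emph{Statistics in Medicine}, 23, 2937--2960.

Newey, W. K. (1994). The asymptotic variance of semiparametric estimators. \emph{Econometrica}, 62, 1349--1382.

Reifeis, S. A., \& Hudgens, M. G. (2022). On variance of the treatment effect in the treated when estimated by inverse probability weighting. \emph{American Journal of Epidemiology}, 191, 1092--1097.

Robins, J. M., Rotnitzky, A., \& Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{JASA}, 89, 846--866.

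Tan, Z. (2020). Model-assisted inference for treatment effects using regularized calibrated estimation with high-dimensional data. \emph{Annals of Statistics}, 48, 811--837.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Vermeulen, K., \& Vansteelandt, S. (2015). Bias-reduced doubly robust estimation. \emph{JASA}, 110, 1024--1036.

Zhao, Q., \& Percival, D. (2017). Entropy balancing is doubly robust. \emph{Journal of Causal Inference}, 5, 20160010.

Zubizarreta, J. R. (2015). Stable weights that balance covariates for estimation with incomplete outcome data. \emph{JASA}, 110, 910--922.
\par}

\appendix
\renewcommand{\thesection}{A\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Derivation of the inflation factor}\label{app:K}

\subsection{Preliminaries}

Weight functions are normalized as limits of rules are: $\E[\one_zw]=1$, and $w(x,1)=1/\rho$ for the ATT. Let $m_z\in\A$ be the population weighted fit in arm $z$, and let $\gamma$ be the slope of $m_1-m_0$. Define
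\[
r_z=\E[Y(z)\mid X]-m_z,\qquad \nu_z=Y(z)-\E[Y(z)\mid X],
\]
\[
\kappa=\pi\gamma^\top(\phi-\phi^\star),\qquad \zeta=(2Z-1)wr_Z,\qquad N=\E[w^2\nu_Z^2].
\]
The normal equations say $H\zeta=0$, and clearly $T\kappa=\kappa$. Conversely, every bounded pair with these two properties arises, with $N=0$, from the outcome $Y=(2Z-1)\zeta/w+Z\gamma^\top\phi$.

\begin{lemma}\label{lem:exp}
If a rule has a mean-square limit, then in probability
\[
n\hat V_{res}\to\|\zeta\|^2+N,\qquad n\hat V_{cor}\to V_0:=\|\kappa\|^2+\|\zeta\|^2+N .
\]
If it is smooth with a balanced limit, then $\hat\tau=\tau(P)+\Pn\psi+o_p(n^{-1/2})$, where
\[
\psi=\kappa+\zeta+B\zeta+(2Z-1)w\nu_Z,\qquad B\zeta=\iota^\top\E[\ell\zeta].
\]
\end{lemma}

\begin{proof}
Mean-square convergence and boundedness give convergence of all weighted moments, hence $\hat m_z\to m_z$ and the first claim. Let $\bar\phi_z$ be the weighted feature mean in arm $z$, and let $\hat b_z,b_z$ be the slopes of $\hat m_z,m_z$. The intercept equation gives the identity
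\[
\hat m_z(\hat\phi^\star)=m_z(\hat\phi^\star)+\sum_{Z_i=z}\hat w_i\{Y_i-m_z(\phi_i)\}+(\hat b_z-b_z)^\top(\hat\phi^\star-\bar\phi_z).
\]
By smoothness and balance, $\hat\phi^\star-\bar\phi_z=O_p(n^{-1/2})$, so the last term is negligible. Take the difference between arms. Up to $o_p(n^{-1/2})$, the first terms contribute $\tau(P)+\Pn\kappa$. A Taylor expansion in $\beta$ shows that the sums contribute $\Pn[\zeta+(2Z-1)w\nu_Z]+\E[\ell\zeta]^\top(\hat\beta-\beta)$.
\end{proof}

\begin{lemma}\label{lem:info}
Fix an outcome law and a path. Suppose $\tau(P^\theta)$ has derivative $\dot\tau\ne0$ at an interior point with score $s$, and $n\hat V_{cor}\le v+o_p(1)$ at that point. Then the smallest coverage along the path has limit superior at most $2\Phi(z_\alpha\sqrt v\|s\|/|\dot\tau|)-1$. In particular, honesty requires $\dot\tau^2\le v\|s\|^2$.
\end{lemma}

\begin{proof}
The path is differentiable in quadratic mean, with information $\|s\|^2$. Write $\theta_h=\theta+h/\sqrt n$. The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11), with loss $\one\{|x|>c\}$, states that any estimator satisfies
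\[
\sup_{F\text{ finite}}\liminf_n\max_{h\in F}\Pr\nolimits^{\theta_h}\{\sqrt n|\hat\tau-\tau(P^{\theta_h})|>c\}\ge2\Phi(-c\|s\|/|\dot\tau|).
\]
By contiguity, $n\hat V_{cor}\le v+o_p(1)$ under each $\theta_h$. Let $c$ decrease to $z_\alpha\sqrt v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}

(a) Apply the central limit theorem to the bounded variables $\psi_i$, conditionally on whatever the framework fixes. A remainder that is $o_p(1)$ is also conditionally negligible in probability. So asymptotic coverage is $C_\alpha$ evaluated at the ratio of $\E\Var[\psi\mid\text{fixed variables}]$ to the limit of $n\hat V$, and it suffices to maximize this ratio. Put $\psi_1=\kappa+\zeta+B\zeta$, which has mean zero. For every bounded $s$,
\[
\E[\psi_1s]=\E[\kappa\,Ts]+\E[\zeta\,(I-H)(s+\dot w/w)].
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:dual}
\sup_{\kappa,\zeta}\frac{\E[\psi_1s]^2}{(\|\kappa\|^2+\|\zeta\|^2)\|s\|^2}=K(s),
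\end{equation}
with the supremum attained at $\kappa=Ts$ and $\zeta=(I-H)(s+\dot w/w)$ when $K(s)>0$.

The superpopulation variance is $V=\|\psi_1\|^2+N$. Taking the supremum of \eqref{eq:dual} over mean-zero $s$ gives $\sup\|\psi_1\|^2/(\|\kappa\|^2+\|\zeta\|^2)=K_{SP}$. This is at least one, as $\zeta=0$ shows. Adding $N$ to the numerator and denominator therefore leaves the supremum unchanged.

The design-based variance is $\|\psi_1-\E[\psi_1\mid X]\|^2+N'$, where
\[
N'=N-\E\big[\{e\,w(X,1)\nu_1-(1-e)w(X,0)\nu_0\}^2\big]\le N .
\]
The first term is the supremum of $\E[\psi_1s]^2/\|s\|^2$ over $s$ with $\E[s\mid X]=0$, so \eqref{eq:dual} applies again. For the ATE, $\kappa$ enters neither this term nor $\hat V_{res}$, and $Ts=0$ for these $s$. Pure noise with $N'=N$ gives ratio one. Hence the supremum is $K_{DB}$, which is at most $K_{SP}$.

The model-based variance is $N\le\|\zeta\|^2+N$, with equality when $\zeta=0$.

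(b) Let $\psi_0=\kappa+\zeta$, $x=\E[\psi_0(I-H+T)\iota]$, and $y=\E[\psi_0(I-H)\ell]=\E[\ell\zeta]$. Then
\[
\|\psi_1\|^2-\|\psi_0\|^2=2x^\top y+y^\top\Var[\iota]y .
\]
As $\psi_0$ runs over the unit ball in the range of the projection $I-H+T$, the vector $(x,y)$ runs over the image of the Euclidean unit ball under $G^{1/2}$. Bounded $\psi_0$ are dense in this range and $K_{SP}\ge1$, so \eqref{eq:eig} follows. Its right side is continuous in finitely many consistently estimated moments. The remaining claims follow from the variance ratios in (a).

(c) Choose the outcome with $N=0$ that attains \eqref{eq:dual}, so that $V_0=K(s)\|s\|^2$. Differentiate the population intercept equation along the path. Using balance at zero,
\[
\dot m_z(\phi^\star)=\E[\one_zw\,\dot m_z]=\E[\one_zwr_z(s+\dot w/w)].
\]
Also $\gamma^\top\dot\phi^\star=\E[\kappa s]$. Hence $\dot\tau=\E[\kappa s]+\E[\zeta(s+\dot w/w)]=V_0$. Apply Lemma~\ref{lem:info} with $v=V_0$. \qed

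\subsection{The design-based target}

Correct specification means that the limit stays correct when only the law of $X$ changes. Along such paths $\dot w/w$ is constant, so $\E[sB\zeta]=\E[\zeta\dot w/w]=0$ for all mean-zero $s=s(X)$. Thus $\E[B\zeta\mid X]=0$. With $\tau_i=Y_i(1)-Y_i(0)$, the design-based conditional mean of $\psi_i$ is then $\tau_i-\tau(P)$ for the ATE and $e(X_i)\{\tau_i-\tau(P)\}/\rho$ for the ATT. The first gives the sample ATE. The second gives $\sum_ie(X_i)\tau_i/\sum_ie(X_i)+O_p(1/n)$. Expanding the ratio $\sum_iZ_i\tau_i/n_t$ shows that its average over assignments has the same form.

\subsection{Proof of Proposition~\ref{prop:log}}

Let $\hat\tau(\lambda)$ be the estimate at a fixed tilt $\lambda$. It is a smooth function of averages of bounded variables, so its second derivatives are uniformly $O_p(1)$ near zero. Its gradient at zero is within $O_p(n^{-1/2})$ of the population gradient. By the calculation in (c) above, the latter is $\pm\E[\one_zwr_z\phi]=0$. Hence
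\[
\hat\tau(\hat\lambda)=\hat\tau(0)+O_p(n^{-1/2}|\hat\lambda|+|\hat\lambda|^2)=\hat\tau(0)+o_p(n^{-1/2}).
\]
The rule with $\lambda=0$ is smooth and has $B\zeta=0$. The variance formulas in (a) now give the result. \qed

\section{Weights from any source}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Suppose (ii) holds, and use entropy balancing with base weights $w^0$. This rule is smooth at each $P^\theta$, with limit $w^\theta$ and $B\zeta=0$. Its population parameter is continuous in $\theta$, by uniqueness and the implicit function theorem. Lemma~\ref{lem:exp} uses only Taylor's theorem and limit theorems for uniformly bounded variables, so it holds along every convergent sequence $\theta_n$. Coverage thus tends to $1-\alpha$ uniformly if $V_0>0$ at each $\theta$. If $V_0=0$ at some $\theta$, the outcomes are exactly affine with a constant effect, and $\hat\tau=\tau(P^\theta)$ whenever the regression is defined. This proves (i).

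Now suppose (i). Fix a reweighted arm $z$, and write $Q^\theta y=\E^\theta[\one_zw^\theta y]$ for bounded $y(X)$. Take $Y(z)=(2z-1)y$ and $Y(1-z)=0$. By balance, $\tau(P^\theta)=Q^\theta y$. Moreover, $m_1-m_0$ is the least squares fit of $y$ under $Q^\theta$.

\paragraph{Step 1: $Q^\theta y$ is Lipschitz in $\theta$.} The limiting weighted Gram matrices are uniformly nonsingular. So, with probability tending to one uniformly, the fitted coefficients and residuals are bounded by a constant and $n\hat V_{cor}\le v$ for some $v$. The total variation distance between the sample laws at $\theta$ and $\theta'$ is at most $C'\sqrt n|\theta-\theta'|$. Choose $h>0$ with $C'h<1-2\alpha$. For large $n$ and $|\theta-\theta'|\le h/\sqrt n$, honesty implies that with positive probability the interval contains both targets and $n\hat V_{cor}\le v$. Thus $|Q^\theta y-Q^{\theta'}y|\le2z_\alpha\sqrt{v/n}$. Chain these bounds and let $n\to\infty$.

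\paragraph{Step 2: its derivative.} Fix an interior $\theta$ at which $Q^\theta y$ has a derivative $q$, and compute all moments under $P^\theta$. Write the score as $s=\pi t(X)$; for the ATE, $t\in\A$. Add $\lambda t$ to $Y(1)$, where $\lambda$ is any real number. The target at $\theta'$ increases by $\lambda\E^{\theta'}[s]$, so its derivative becomes $q+\lambda\|s\|^2$.

For the ATE, the residuals do not change, and $n$ times the correction tends to $\|\lambda s+\kappa\|^2$, where $\kappa$ refers to the outcome at $\lambda=0$. For the ATT, the control residuals do not change. The treated residual term plus the correction is, up to a factor $1+o_p(1)$, the treated sample variance of $Y-\hat m_0$ divided by $n_t$. Multiplied by $n$, this again tends to $\|\lambda s+\kappa\|^2$. In both cases the condition on effective sample size gives
\[
n\hat V_{cor}\le\|\lambda s+\kappa\|^2+C_y+o_p(1),
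\]
with $C_y$ free of $\lambda$. By Lemma~\ref{lem:info},
\[
(q+\lambda\|s\|^2)^2\le\|s\|^2\{\|\lambda s+\kappa\|^2+C_y\}\qquad\text{for all }\lambda .
\]
The terms in $\lambda^2$ cancel, so the terms in $\lambda$ must agree: $q=\E[s\kappa]$.

\paragraph{Step 3: solving the equation.} Let $\Sigma$ be the covariance of $\phi$ under $Q^\theta$. Since $\gamma=\Sigma^{-1}Q^\theta[(\phi-\phi^\star)y]$, Step 2 says that $q=Q^\theta[b^\theta y]$, where
\[
b^\theta=\E[s\pi(\phi-\phi^\star)]^\top\Sigma^{-1}(\phi-\phi^\star)\in\A .
\]
This function does not depend on $y$, and is continuous in $\theta$ by Step 1. Lipschitz functions are absolutely continuous, so for every bounded $y$,
\[
Q^\theta y=Q^0y+\int_0^\theta Q^u[b^uy]\,du .
\]
The measures $\exp(\int_0^\theta b^u\,du)\,dQ^0$ solve the same equation. Iterating it $j$ times bounds the total variation distance between the two solutions by a constant times $(|\theta|\sup_u\|b^u\|_\infty)^j/j!$, so they coincide. Thus $\log(dQ^\theta/dQ^0)\in\A$. On a reweighted arm $\log(dP^\theta/dP)$ also lies in $\A$, and (ii) follows. \qed

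\subsection{Proof of Corollary~\ref{cor:att}}

(a) Correct control weights are the odds of treatment divided by $\rho$, which gives the first claim. For the second, start from $e=\Phi(\beta_0+\beta_1X)$ with $\beta_1\ne0$. Hold $\rho$ and the control law fixed, and vary $\beta_1$ at unit speed. Use the implicit function theorem to choose $\beta_0$ so that $\E[e/(1-e)\mid Z=0]=\rho/(1-\rho)$. Bayes' rule then defines a target path inside the probit model. The log odds have derivative
\[
(\dot\beta_0+X)\,M(\beta_0+\beta_1X),\qquad M=\frac{\Phi'}{\Phi(1-\Phi)} .
\]
If this were affine in $X$ on an interval, it would be affine everywhere by analyticity. That is impossible, since $M(x)\sim|x|$ as $|x|\to\infty$.

(b) Choose $v_1$ and $v_2>1$ with $U(v_1)\ne U(v_2)$. Among controls let $X=(J,S)$, where $J\in\{1,2\}$ and $S$ is an independent random sign. Choose the law of $J$ and $\rho$ so that $\E[(1-Z)v_J]=1$, and let $\phi=(J,S)$. Define control weights by $f'(w^\theta)=f'(v_J)+\theta S+c(\theta)$, with $c(\theta)$ preserving the normalization. Give the treated the covariate law of the weighted controls. This is a target path with correct limits. By symmetry $\dot c(0)=0$, so $\dot w/w=U(v_J)S\notin\A$ on the controls. Apply \eqref{eq:target}.

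(c) Under $P$ both fits converge to zero. The squared residuals thus converge uniformly to $k^2$ among the treated and to one among the controls, so $n\hat V_{cor}\le(k^2+k)/\rho+o_p(1)$. The score is $Zr$, with $\|s\|^2=\rho$, and $\dot\tau=-(1+k)$. Apply Lemma~\ref{lem:info}.

(d) Write $\langle g,h\rangle_e=\E[e(1-e)gh]$, with norm $\|\cdot\|_e$. Let $u=\partial_\beta e_\beta/\{e(1-e)\}$, and let $\Pi$ project onto the span of $u$ in this inner product. Put $\Delta=\E[Y(1)-Y(0)\mid X]-\tau(P)$ and $R=\Delta+r_0/(1-e)$. Normalizing constants do not contribute to $B\zeta$, because $H\zeta=0$. Substitution gives
\[
\rho(\kappa+\zeta)=e\Delta+(Z-e)R,\qquad \rho B\zeta=-(Z-e)\Pi(R-\Delta).
\]
Therefore $\rho^2\|\kappa+\zeta\|^2=\E[e^2\Delta^2]+\|R\|_e^2$, whereas
\[
\rho^2\|\psi_1\|^2=\E[e^2\Delta^2]+\|R-\Pi R\|_e^2+\|\Pi\Delta\|_e^2\le\E[e\Delta^2]+\|R\|_e^2 .
\]
This proves $K_{SP}\le1/\inf e$. Poststratification is maximum likelihood in the saturated model. Along the path in (c), $\dot w/w=(1-Z)r$. When $e$ is constant this is orthogonal to the range of $H$, and \eqref{eq:target} gives $K(s)=1+(1-e)/e$. \qed

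\section{Classification for the ATE}

\subsection{A common variance formula}

For a correct limit, put $w_1=1/e$, $w_0=1/(1-e)$, and $R=w_1r_1+w_0r_0$. The normal equations say that each $r_z$ is orthogonal to $\A$ under the law of $X$, and $\zeta=(r_1-r_0)+(Z-e)R$. For the smooth rules below, $B\zeta=-(Z-e)D$ for a function $D(X)$. Hence
\begin{equation}\label{eq:ate}
V=A_0+\|R-D\|_e^2,\qquad V_0=A_0+\|R\|_e^2,\qquad A_0=\|\kappa\|^2+\|r_1-r_0\|^2+N .
\end{equation}
When $N=0$, the design-based variance is $\|R-D\|_e^2$, and the reported one is $\|R\|_e^2+\|r_1-r_0\|^2$.

\subsection{Proof of Theorem~\ref{thm:bal}}

In arm $z$, the weights are $(f')^{-1}$ applied to an affine function. The estimating function is $(\one_zw-1)(1,\phi^\top)^\top$, and $\ell=\one_zU(w)(1,\phi^\top)^\top$. It follows that
\begin{equation}\label{eq:Bbal}
B\zeta=(1-\one_1w)\delta_1-(1-\one_0w)\delta_0,
\end{equation}
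where $\delta_z\in\A$ is the least squares fit of $r_z$ with weights $\one_zwU(w)$. When the limit is correct, $D=w_1\delta_1+w_0\delta_0$, and $\E[U(w_z)(r_z-\delta_z)b]=0$ for all $b\in\A$. Because $r_z\perp\A$,
\begin{equation}\label{eq:RD}
\langle R,D\rangle_e=\sum_z\E[w_zr_z\delta_z],\qquad
\|D\|_e^2\le2\sum_z\|w_z\delta_z\|_e^2=2\sum_z\E[(w_z-1)\delta_z^2].
\end{equation}

\paragraph{(a), sufficiency.} An affine function that is positive on $(1,\infty)$ is a constant or a multiple of $w+c$ with $c\ge-1$. Integrating $f''=1/(wU)$ twice gives the listed penalties. If $U$ is constant, then $\delta_z=0$ and $V=V_0$. Otherwise,
\[
\E[w_zr_z\delta_z]=\E[(w_z+c)r_z\delta_z]=\E[(w_z+c)\delta_z^2]\ge\E[(w_z-1)\delta_z^2].
\]
By \eqref{eq:RD}, $V-V_0=\|D\|_e^2-2\langle R,D\rangle_e\le0$. So (iii) implies (i), and (i) implies (ii) by Theorem~\ref{thm:K}.

\paragraph{A family of designs.} Let $X=(J,S)$, where $J$ takes finitely many values, $S$ is an independent random sign, and $e$ depends only on $J$. Let $\A$ be spanned by $S$ and the stratum indicators. The limit is then correct for every penalty. If $Y(z)=Sa_J$ with $\E[a_J]=0$, then $r_z=Sa_J$ and
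\[
\delta_z=d_zS,\qquad d_z=\E[U(w_z)a_J]/\E[U(w_z)] .
\]
When $Y(1)=Sa_J$ and $Y(0)=0$, both frameworks report $V_0$, and the true variances are
\begin{equation}\label{eq:strata}
V_{DB}=\E[(w_1-1)(a_J-d_1)^2],\qquad V=V_{DB}+\E[a_J^2],\qquad\text{while } V_0=\E[w_1a_J^2].
\end{equation}

\paragraph{(a), necessity.} Assume (ii). We first show that $U$ is a linear combination of $1$, $w$, and $w/(w-1)$. If not, these four functions are linearly independent on some four points of $(1,\infty)$. Use those points as the values of $w_1$ in four equally likely strata, noting that $w_0=w_1/(w_1-1)$. Choose $a$ orthogonal to $1$, $w_1$, and $w_0$ but not to $U(w_1)$, and set $Y(1)=Y(0)=Sa_J$. Then $\langle R,D\rangle_e=0$ by \eqref{eq:RD}. Also $D=S(d_1w_1+d_0w_0)\ne0$, since $d_1\neq0$ and $w_1/w_0$ is not constant. The design-based variance exceeds the reported one by $\|D\|_e^2$, a contradiction.

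Thus $U(w)=c_0+c_1w+c_2w/(w-1)$. Suppose $c_2\ne0$. Take two equally likely strata with fixed, distinct propensity scores, and a third with probability $\varepsilon$ and propensity score $1-\varepsilon$. Set $a_3=1$, and choose $a_1,a_2=O(\varepsilon)$ so that $\E[a_J]=\E[w_1a_J]=0$. As $\varepsilon\to0$,
\[
\E[U(w_1)a_J]=c_2\E[w_0a_J]\to c_2,
\]
while $\E[U(w_1)]$ has a finite positive limit. So $d_1$ has a nonzero limit. In \eqref{eq:strata}, $V_{DB}$ stays bounded away from zero and $V_0=O(\varepsilon)$, again a contradiction. Hence $c_2=0$, which is (iii).

\paragraph{(b).} Take two equally likely strata with different values of $U(w_1)$, and set $a_1=1$, $a_2=-1$. Add a third stratum with $a_3=0$, $w_1=W$, and probability $\varepsilon=\{W\max(1,U(W))\}^{-1/2}$. As $W\to\infty$, we have $\varepsilon\to0$, $\varepsilon U(W)\to0$, and $\varepsilon W\to\infty$. Thus $d_1$ has a nonzero limit and $V_0$ stays bounded, but $V\ge V_{DB}\ge\varepsilon(W-1)d_1^2\to\infty$.

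\paragraph{(c).} Take two strata, let $S$ be independent of $J$ and uniform on $\{\pm1,\pm2\}$, and let $\phi=(J,S)$. Let $e$ depend on $(J,|S|)$ and increase strictly with $|S|$. By symmetry the limit in arm $z$ is $1/\Pr(Z=z\mid J)$, which is not correct. Arrange that $U(w)$ differs between the two treated strata. Choose $a\ne0$ with $\E[ZwS^2a_J]=0$, and set $Y(1)=Sa_J+\lambda S$ and $Y(0)=0$. Then $\kappa=\lambda S$, and \eqref{eq:Bbal} gives
\[
B\zeta=d(1-Zw)S,\qquad d=\frac{\E[ZwU(w)S^2a_J]}{\E[ZwU(w)S^2]}\ne0 .
\]
The difference $V-V_0$ is affine in $\lambda$, with slope $2d\,\E[(1-Zw)S^2]$. This is nonzero because $e$ increases with $|S|$. So $V>V_0$ for some $\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:ipw}}

(a) Use $u$ and $\Pi$ from the proof of Corollary~\ref{cor:att}(d), so that $\mathcal I=\langle u,u^\top\rangle_e$. The propensity parameter has influence function $(Z-e)h$, with $h$ normalized so that $\langle h,u^\top\rangle_e=I$. Write $h=\mathcal I^{-1}u+h_\perp$, where $\Pi h_\perp=0$. Its asymptotic covariance is $\mathcal I^{-1}+\langle h_\perp,h_\perp^\top\rangle_e$. With $c=\langle u,R\rangle_e$ we have $D=c^\top h$, and so
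\[
R-D=(R-\Pi R)-c^\top h_\perp,\qquad \|c^\top h_\perp\|_e^2\le(\Lambda-1)c^\top\mathcal I^{-1}c=(\Lambda-1)\|\Pi R\|_e^2 .
\]
The triangle inequality and Cauchy--Schwarz give $\|R-D\|_e^2\le\Lambda\|R\|_e^2$. By \eqref{eq:ate}, $K_{SP}\le\Lambda$.

Under the intersection condition, every bounded $R$ arises from some outcome. Indeed, we can choose $x\in e\A+(1-e)\A$ with $\E[exb]=\E[eRb]$ and $\E[(1-e)xb]=0$ for all $b\in\A$, and take $r_1=e(R-x)$ and $r_0=(1-e)x$. If $\Lambda>1$, choose $c$ with $g=c^\top h_\perp\ne0$, and let $R=c^\top\mathcal I^{-1}u-\lambda g$. Then
\[
\|R-D\|_e^2-\|R\|_e^2=(1+2\lambda)\|g\|_e^2-c^\top\mathcal I^{-1}c\to\infty\qquad(\lambda\to\infty),
\]
so $K_{SP}>1$. In the logit case, $\A$ lies in the span of $u$, so $e(1-e)g\perp\A$. The term $-\lambda g$ can then be produced by adding $-\lambda e(1-e)g$ to both $r_1$ and $r_0$. This leaves $r_1-r_0$ unchanged, so $K_{DB}>1$ as well.

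(b) Since $\sum_i\hat w_i^2\to0$ and the limit is correct, the fits converge to $m_z$. Write $\nu_i=Y_i-\E[Y_i\mid X_i,Z_i]$. The identity in the proof of Lemma~\ref{lem:exp} and the balance assumptions give
\[
\hat\tau-\tau(P)=\Pn[\kappa+r_1-r_0]+\sum_i(2Z_i-1)\hat w_i\nu_i+o_p(n^{-1/2}).
\]
Let $N_*$ be the limit of $n\sum_i\hat w_i^2\Var[Y_i\mid X_i,Z_i]$. Given all covariates and treatments, the first term is fixed, and $\sqrt n$ times the second converges to a normal with variance $N_*$ by Lindeberg's theorem. Hence $\sqrt n\{\hat\tau-\tau(P)\}$ is asymptotically normal, with variance $\|\kappa\|^2+\|r_1-r_0\|^2+N_*$.

Because $n^2\sum_i\hat w_i^4\to0$, a conditional variance calculation gives
\[
n\hat V_{cor}=\|\kappa\|^2+N_*+n\sum_i\hat w_i^2r_{Z_i}(X_i)^2+o_p(1).
\]
Apply $n\hat w_i^2\ge2\hat w_iw(X_i,Z_i)-w(X_i,Z_i)^2/n$ and the definition of a limit. Up to $o_p(1)$, the third term is at least
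\[
\E[w^2r_Z^2]=\E\left[\frac{r_1^2}{e}+\frac{r_0^2}{1-e}\right]\ge\|r_1-r_0\|^2 .
\]
The reported variance is therefore asymptotically no smaller than the true one. \qed

\end{document}
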